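# Small associatives between nearby coassociatives: compactness, uniqueness and the Seiberg–Witten count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Wang conjectured that the associative submanifolds of small volume joining two nearby coassociative submanifolds are counted by Seiberg–Witten invariants. We prove this for disjoint coassociatives, under a transversality condition that holds after a small perturbation of the closed $G_2$-structure. The main steps are a compactness theorem and an $\varepsilon$-regularity theorem for associative currents. The compactness theorem, and the regularity theorem in multiplicity one, need no transversality.

## 1. Introduction

Let $M$ be a 7-manifold with a closed $G_2$-structure $\varphi$. Torsion-free structures are a special case. Let $C_s$, for $s$ near $0$, be a smooth family of closed, connected, embedded coassociative submanifolds. Put $C=C_0$, let $n$ be the normal variation field at $s=0$, and set
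$$\omega=\iota_n\varphi|_C,\qquad Z=n^{-1}(0),\qquad J=|n|^{-1}\,n\times\cdot\ .$$
On $C\setminus Z$ the form $\omega$ is symplectic and $J$ is a compatible almost complex structure.

### Previous results

Leung and Wang [LW] stated the following theorem for $Z=\emptyset$, and Leung, Wang and Zhu [LWZ] gave a full proof for torsion-free $\varphi$.

- If the boundaries of a smooth family of thin associatives joining $C_0$ to $C_t$ converge in $C^1$ as $t\to0$, then the limit is $J$-holomorphic.
- Every smooth $J$-holomorphic curve with surjective linearized operator is such a limit.

Both papers conjecture that the associatives of small volume are counted by the Seiberg–Witten invariants of $C$. Their theorem produces associatives, but does not show that there are no others. The missing $\varepsilon$-regularity statement is posed at the end of [LW].

To my knowledge, [LWZ] is the best previous result on this problem. The Fredholm theory is due to Gayet and Witt [GW]. Li [Li] recently proved compactness for a different adiabatic limit, in which associatives collapse to one-dimensional objects.

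### New results

A **$t$-instanton** is a compactly supported integral 3-current $T$, calibrated by $\varphi$, with $\operatorname{spt}\partial T\subset C_0\cup C_t$. Any topology, singularities and multiplicities are allowed. If $M$ is noncompact, we consider only currents supported in a fixed compact neighbourhood of $C$.

If $\operatorname{spt}T$ misses $C_0\cap C_t$, the **class** of $T$ is the class in $H_2(C;\mathbb Z)$ of $\partial_0T:=-(\partial T)\llcorner C_0$. A **$J$-holomorphic cycle** is a locally finite sum of irreducible, possibly singular, $J$-holomorphic curves with positive integer coefficients.

**Theorem A (compactness).** *There is $\varepsilon_0>0$ such that, for $0<t<\varepsilon_0$, every $t$-instanton of mass at most $\varepsilon_0$ lies within distance $O(t)$ of $C$. Call these instantons small.*

*Let $t_i\to0$ and let $T_i$ be $t_i$-instantons with $\mathbf M(T_i)\le\Lambda t_i$. After passing to a subsequence, there is a $J$-holomorphic cycle $S$ in $C\setminus Z$, with $\int_S\omega\le\Lambda$, such that:*

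1. *$t_i^{-1}T_i(\psi)\to S(\iota_n\psi)$ for every 3-form $\psi$ compactly supported in $M\setminus Z$;*
2. *$\operatorname{spt}T_i\to\operatorname{spt}S$ in the local Hausdorff sense in $M\setminus Z$.*

*If $Z=\emptyset$, the mass bound is automatic for small instantons of a fixed class $\alpha$, and then $[S]=\alpha$.*

Let $\Sigma\subset C\setminus Z$ be a closed, connected, embedded $J$-holomorphic curve. Let $N$ be its normal bundle in $C$ and $D$ its normal Cauchy–Riemann operator. As in [DW], call $\Sigma$ **$m$-rigid** if the pullback of $D$ to every branched cover of degree at most $m$ is injective. For example, a curve of negative square is $m$-rigid for all $m$.

**Theorem B ($\varepsilon$-regularity and local model).** *Let $\Sigma$ be any such curve, and let $B\subset\ker D$ be a sufficiently small ball about $0$. For small $t>0$ there are a $C^1$ map $\kappa_t:B\to\operatorname{coker}D$ and distinct smooth embedded submanifolds $P_{t,a}\cong[0,t]\times\Sigma$, for $a\in B$, with boundary on $C_0\cup C_t$, with the following properties.*

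1. *$P_{t,a}$ is associative if and only if $\kappa_t(a)=0$. Moreover $\kappa_t=\kappa_0+O(t)$, where $\kappa_0$ is a Kuranishi map of $\Sigma$.*
2. *Suppose that $m=1$ or that $\Sigma$ is $m$-rigid. There is $\varepsilon>0$ such that, for $t<\varepsilon$, every $t$-instanton of class $m[\Sigma]$ supported within distance $\varepsilon$ of $\Sigma$ equals $mP_{t,a}$ for some $a\in\kappa_t^{-1}(0)$.*

The existence theorem of [LWZ] is the case $\operatorname{coker}D=0$ of part 1.

Now let $Z=\emptyset$. Fix $\alpha\in H_2(C;\mathbb Z)$, put $d(\alpha)=\frac12(\alpha^2+c_1\cdot\alpha)$, and choose a set $\mathbf x\subset C$ of $\max(d(\alpha),0)$ points. Let $\mathcal H$ be the set of $J$-holomorphic cycles of class $\alpha$ through $\mathbf x$. Let $\mathcal M_t$ be the set of **all** small $t$-instantons of class $\alpha$ whose support contains $\mathbf x$.

Call $(J,\mathbf x)$ **regular** if $\mathcal H$ is finite and each $\sum m_j\Sigma_j\in\mathcal H$ satisfies Taubes's conditions:

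- The $\Sigma_j$ are embedded and pairwise disjoint.
- The operator $(D,\mathrm{ev})$ of $\Sigma_j$ is invertible, where $\mathrm{ev}$ evaluates sections of $N$ at $\mathbf x\cap\Sigma_j$.
- If $m_j>1$, then $\Sigma_j$ is a torus of square zero, and $D$ stays invertible on its unbranched covers of degree at most $m_j$.

We also use the condition
$$\alpha\cdot[\Sigma]\ge-1\ \text{ for every embedded symplectic sphere $\Sigma$ of square }-1.\tag{$*$}$$
It is vacuous if $C$ is minimal. Let $SW(\alpha)$ be the Seiberg–Witten invariant of the canonical spin$^c$ structure twisted by the Poincaré dual of $\alpha$. We use the sign convention of [T2] and, if $b^+(C)=1$, the chamber determined by $\omega$.

**Theorem C (the count).** *Suppose $Z=\emptyset$.*

1. *If $(J,\mathbf x)$ is regular and $t$ is small, there is a bijection*
$$\mathcal H\to\mathcal M_t,\qquad \sum m_j\Sigma_j\mapsto\sum m_jP_t(\Sigma_j).$$
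*The $P_t(\Sigma_j)\cong[0,t]\times\Sigma_j$ are disjoint smooth embedded associatives.*
2. *If also $(*)$ holds, then*
$$\sum_{T\in\mathcal M_t}\operatorname{wt}(T)=SW(\alpha).$$
*The integer weights are defined in §6 from the deformation operators of the associatives themselves.*
3. *If $(*)$ holds, regularity can be achieved by a choice of $\mathbf x$ and an arbitrarily $C^\infty$-small exact perturbation of $\varphi$. The perturbation preserves $\omega$ and keeps $C_s$ coassociative for small $s$.*

The threshold for $t$ depends on $\alpha$. I do not prove the counting conjecture when $Z\ne\emptyset$ or for nonregular $J$, and the perturbation in part 3 need not be torsion-free.

Three ideas are borrowed. The $L^2$ identity in Lemma 5 is from [LW]. Rescaling the normal bundle to control multiple covers is a technique of [T1, DW]. A monotonicity formula above the collapsing scale, as in Lemma 2, also appears in [Li].

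Besides standard facts on currents [S], we use the following theorem [RT, DSS].

**(R)** *In an almost complex 4-manifold, an integer rectifiable 2-cycle of locally finite mass whose tangent planes are almost everywhere positively oriented complex lines is a $J$-holomorphic cycle.*

## 2. Small instantons are thin

Throughout, $t$ is small. The positive constants $c,K$, and those implicit in $\lesssim$ and $O(\cdot)$, are independent of $t$ and $T$. We use the following linear algebra [HL].

**(L1)** The form $\varphi$ has comass one. Independent vectors $v_1,v_2$ lie in exactly one associative 3-plane, namely $\operatorname{span}(v_1,v_2,v_1\times v_2)$.

**(L2)** If $H$ is a coassociative plane, then $H\times H\perp H$, and $\eta\mapsto\iota_\eta\varphi|_H$ identifies $H^\perp$ with $\Lambda^+H^*$. For a unit normal $\nu$, the associative planes in $\mathbb R\nu\oplus H$ are exactly the planes $\nu\wedge L$, where $L\subset H$ is a complex line for $\nu\times\cdot$.

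From now on $\nu=n/|n|$, and we call the planes $\nu\wedge L$ along $C\setminus Z$ **product planes**.

For a 3-plane $\xi$, let $\nabla^\xi$ be the derivative along $\xi$ and let $\Delta_\xi=\operatorname{tr}_\xi\nabla^2$. Write $\nabla^T$ when $\xi=\vec T$, and let $\mu$ be the mass measure of $T$. Since $\partial T$ is rectifiable,
$$T(d\gamma)=0\quad\text{if $\gamma$ pulls back to zero on $C_0$ and on $C_t$.}\tag{1}$$

If $\phi_\tau$ is the flow of a vector field $X$ and $\xi$ is associative, then $|\phi_{\tau*}\xi|-\varphi(\phi_{\tau*}\xi)$ is minimal at $\tau=0$. Hence $\operatorname{div}_\xi X=(L_X\varphi)(\xi)$, and (1) gives
$$\int\operatorname{div}_{\vec T}X\,d\mu=0\quad\text{if $X$ vanishes on }C_0\cup C_t.\tag{2}$$

This implies the usual maximum principle. If $\Delta_\xi F>0$ for all associative $\xi$ at a point $p\notin C_0\cup C_t$, then $F|_{\operatorname{spt}T}$ has no local maximum at $p$. To see this, make the maximum strict and take $X=\chi(F)\nabla F$ near $p$, with $\chi$ nondecreasing and zero below a level just under $F(p)$.

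**Coordinates.** Parametrize the family by $\Phi(s,x)$, $x\in C$, with $\partial_s\Phi\perp C_s$. Then $\Phi^*\varphi=ds\wedge\omega_s$, where $\omega_s$ is closed and $\omega_0=\omega$. Let $E\to C\setminus Z$ be the orthogonal complement of $n$ in the normal bundle of $C$, with a metric connection.

Near $C\setminus Z$, the map $\Phi$ embeds a 5-manifold whose normal bundle we identify isometrically with the pullback of $E$. Its normal exponential map gives coordinates $(s,x,y)$, $y\in E_x$, in which $C_\sigma=\{s=\sigma,\ y=0\}$. The homotopy formula in $y$ gives
$$\varphi=ds\wedge x^*\omega_s+d\beta,\qquad|\beta|\lesssim|y|.\tag{3}$$

We work over an open set $C'\Subset C\setminus Z$, on which constants may depend. Put $Q=|y|^2-s(t-s)$. No associative plane is tangent to $C$. Therefore, within distance $O(t)$ of $C'$,
$$\Delta_\xi Q\ge c\ \text{ for associative }\xi,\qquad|\nabla Q|\lesssim t.\tag{4}$$

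**Lemma 1.** *Suppose $T$ has sufficiently small mass, or is supported sufficiently near $C$. Then $\operatorname{spt}T$ lies within $O(t)$ of $C$, and over $C'$ it satisfies*
$$0\le s\le t,\qquad|y|\lesssim s(t-s).$$

*Proof.* Let $r$ be the distance to $C$. As in (4), $\Delta_\xi r^2\ge c$ for associative $\xi$ on some set $\{r\le r_0\}$. By interior monotonicity, a point of $\operatorname{spt}T$ with $r\ge r_0$ forces a definite amount of mass. So $r<r_0$ on $\operatorname{spt}T$, and the maximum principle gives $r\le\max_{C_t}r\lesssim t$.

Fix $x_0\in C'$ and put $\rho=\operatorname{dist}_C(x,x_0)$. For a fixed small $\rho_0$, consider
$$F=|y|+KQ-\sqrt t\,\rho^2\quad\text{on }\operatorname{spt}T\cap\{\rho\le\rho_0\}.$$
We have $F\le0$ on $C_0\cup C_t$. For small $t$ we also have $F<0$ where $\rho=\rho_0$.

Suppose $F$ has a positive maximum at $p$. Replace $|y|$ by $\langle y,\eta\rangle$, where $\eta$ is a local unit section of $E$ with bounded derivatives and $\langle y,\eta\rangle=|y|$ at $p$. The new function is smooth and still has a local maximum at $p$. By (4), its $\Delta_\xi$ is at least $Kc-O(1)$. For large $K$ this contradicts the maximum principle.

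So $F\le0$. Over $x_0$ this gives $|y|\le Ks(t-s)$. ∎

Over $C'$, for almost every $\sigma\in(0,t)$, the slice $T_\sigma=\langle T,s,\sigma\rangle$ is thus an integer rectifiable cycle, and
$$T_\sigma-\partial_0T=\partial\big(T\llcorner\{s<\sigma\}\big),\qquad T(ds\wedge\gamma)=\int_0^tT_\sigma(\gamma)\,d\sigma.\tag{5}$$
If all of $T$ lies over $C'$ and $T$ has class $\alpha$, then (1), (3) and (5) give
$$\mathbf M(T)=T(\varphi)=\int_0^t[\omega_s]\cdot\alpha\;ds.\tag{6}$$

**Lemma 2.** *Let $T$ be as in Lemma 1. For $\mu$-almost every $p$ over $C'$ and all $t\le r\le c$,*
$$\mu\{\operatorname{dist}_C(x,x(p))<r\}\gtrsim t\,r^2.$$

*Proof.* We use the following principle. Let $\gamma$ be a primitive of $\varphi$ on a set $\{\rho<r_2\}$ that pulls back to zero on $C_0$ and $C_t$. Suppose that
$$|(d\rho\wedge\gamma)(\vec T)|\le\tfrac{\rho}{k}(1+K\rho)\quad\text{for }r_1<\rho<r_2.$$
Apply (1) to $\chi(\rho)\gamma$ for cutoffs $\chi$. Then $\mathfrak m(r)=\mu\{\rho<r\}$ satisfies $\mathfrak m\le\frac rk(1+Kr)\mathfrak m'$ almost everywhere. Hence $\mathfrak m(r_2)/r_2^k\gtrsim\mathfrak m(r_1)/r_1^k$.

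*Scales below $t$.* Almost every $p$ has density at least one and lies at a distance $d>0$ from $C_0\cup C_t$. Let $\rho$ be the radius in coordinates that are orthonormal at their centre, and let $\gamma$ be the radial primitive of $\varphi$. The principle then applies with $k=3$. Centred at $p$, it gives $\mu(B_r(p))\gtrsim r^3$ for $r\le d$.

If $d$ is much smaller than $t$, apply it again, centred at the nearest point of $C_0\cup C_t$, in coordinates in which that coassociative is linear. The radial primitive pulls back to zero on it, and the other coassociative is at distance $\gtrsim t$. So we may pass from radius $3d$ to radius $ct$. In either case $\mu(B_{t/2}(p))\gtrsim t^3$.

*Scales above $t$.* Let $\rho=\operatorname{dist}_C(x,x(p))$. Let $\lambda_s$ be the radial primitive of $\omega_s$ in normal coordinates at $x(p)$, and take $\gamma=-ds\wedge x^*\lambda_s+\beta$. With $h=|n(x(p))|$, we have on $\operatorname{spt}T$
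$$|x^*\lambda_s|\le\tfrac\rho2\big(h+O(\rho+t)\big),\quad|ds|\le h^{-1}+O(\rho+t),\quad|d\rho|\le1+O(t),\quad|\beta|\lesssim t^2.$$
So the principle applies with $k=2$ and $r_1=t$. ∎

The next lemma will be used twice.

**Lemma 3.** *Let $T_i$ be $t_i$-instantons as in Lemma 1, restricted to the region over $C'$. Let $\Psi_i$ be smooth maps from this region to a fixed Riemannian manifold, proper on $\operatorname{spt}T_i$. Suppose*
$$\int\Big(\big|\Lambda^2(d\Psi_i|_{\vec T_i})\big|+\big|\Lambda^3(d\Psi_i|_{\vec T_i})\big|\Big)\,d\mu_i\lesssim t_i.$$
*Then a subsequence of the currents $R_i(\gamma)=t_i^{-1}T_i(ds\wedge\Psi_i^*\gamma)$ converges weakly to an integer rectifiable cycle of finite mass.*

*Proof.* By (5), $R_i$ is the average of the cycles $R_{i,\sigma}=\Psi_{i\#}(T_i)_\sigma$. The $\Lambda^2$ bound and the coarea formula bound their average mass. Choose $\sigma_i$ so that $R_{i,\sigma_i}$ has bounded mass, and apply the Federer–Fleming compactness theorem.

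For a test form $\gamma$, (5) and the $\Lambda^3$ bound give $|R_{i,\sigma}(\gamma)-R_{i,\sigma_i}(\gamma)|\lesssim t_i\sup|d\gamma|$. So $R_i$ has the same limit as $R_{i,\sigma_i}$. ∎

## 3. Proof of Theorem A

The first assertion is in Lemma 1. Apply Lemma 3 with $\Psi_i=x$ over an exhaustion of $C\setminus Z$. A diagonal subsequence gives an integer rectifiable cycle $S$ with
$$t_i^{-1}T_i(ds\wedge x^*\gamma)\to S(\gamma).$$

Let $\chi(x)\ge0$ be a cutoff and put $X=\frac12\chi\nabla|y|^2$. Then $\operatorname{div}_\xi X=\chi|\nabla^\xi y|^2+O(|y|)$. By (2) and Lemma 1,
$$t_i^{-1}\int\chi\,|\nabla^{T_i}y|^2\,d\mu_i\lesssim t_i^2.$$

By (L2), an associative plane at a point of $C\setminus Z$ on which $\nabla y$ vanishes is a product plane. Let $\psi$ be a 3-form, supported over a compact subset of $C\setminus Z$, that is nonnegative on product planes. By compactness, for each $\epsilon>0$ we have $\psi(\vec T_i)\ge-\epsilon-K_\epsilon|\nabla^{T_i}y|^2$ for large $i$. Hence
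$$\liminf t_i^{-1}T_i(\psi)\ge0.\tag{7}$$

Apply (7) to $ds\wedge x^*\gamma$, where $\gamma$ is any test form that is nonnegative on complex lines. This shows that the tangent planes of $S$ are positively oriented complex lines. By (R), $S$ is a $J$-holomorphic cycle.

For arbitrary $\psi$, the form $\psi-ds\wedge x^*(\iota_n\psi|_C)$ vanishes on product planes. Applying (7) to it with both signs proves assertion 1.

Taking $\psi$ to be a function times $\varphi$ shows that $t_i^{-1}\mu_i\to|n|\,\|S\|$ as measures on $M\setminus Z$. Thus $\int_S\omega\le\Lambda$, and every point of $\operatorname{spt}S$ is a limit of points of $\operatorname{spt}T_i$. Conversely, Lemma 2 shows that every limit point outside $Z$ lies in $\operatorname{spt}S$. This proves assertion 2.

If $Z=\emptyset$, the mass bound follows from (6). The slices chosen in Lemma 3 have class $\alpha$ and converge in the flat norm on the compact manifold $C$. So $[S]=\alpha$. ∎

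## 4. The local model: proof of Theorem B(1)

Near $\Sigma$, write $x=(z,u)$ with $u\in N_z$, using the normal exponential map. Identify $E$ isometrically with the pullback of $E|_\Sigma$, and use metric connections pulled back from $\Sigma$. Points are now $(s,z,w)$ with $w=(u,y)\in(N\oplus E)_z$.

A 3-plane close to $\mathbb R\partial_s\oplus T\Sigma$ is given by an equation $\nabla w=\dot p\,ds+p\circ dz$. By (L1), it is associative if and only if
$$\dot p=\mathcal F(s,z,w,p).\tag{8}$$
Here $\mathcal F=(\mathcal F^N,\mathcal F^E)$ is smooth, is independent of $t$, and satisfies $\mathcal F(0,z,0,0)=0$.

**Lemma 4.** *For $s=0$ and sections $w=(u,0)$, we have $\mathcal F^N=0$, and $\mathcal F^E=0$ is the equation for $J$-holomorphic graphs. There is a conformal identification $E|_\Sigma\cong\Lambda^{0,1}\Sigma\otimes N$ for which the linearization of $w\mapsto\mathcal F(0,z,w,\nabla w)$ at $0$ is*
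$$(u,y)\mapsto\mathbb D(u,y)+by,\qquad\mathbb D(u,y):=(D^*y,Du),$$
*where $b:E\to N\oplus E$ is a bundle map.*

*Proof.* The cross product of two vectors tangent to $C$ lies in $\mathbb R\partial_s\oplus E$. If they are independent, it is parallel to $\partial_s$ exactly when they span a complex line. This proves the first statement.

Let $e_1$, $e_2=Je_1$ be an orthonormal frame of $T\Sigma$, so that $e_1\times e_2=\nu$. Put $p_j=p(e_j)$. Expanding $(e_1+p_1)\times(e_2+p_2)$ gives
$$\mathcal F(0,z,0,p)=|n|\,(e_1\times p_2-e_2\times p_1)+O(|p|^2).$$
Each $e_j\times\cdot$ is a skew isometry of $N\oplus E$, and it exchanges $N$ and $E$ by (L2). So the principal part of the linearization is off-diagonal and formally self-adjoint.

It also follows that $\mathcal F^E$ cuts out the complex lines transversally. Its linearization in $u$ is therefore $D$, followed by a bundle isomorphism $\Lambda^{0,1}\Sigma\otimes N\to E$. This isomorphism is conformal by the displayed formula. The remaining terms have order zero and involve only $y$. ∎

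Put $\mathcal K=\ker D$ and $\mathcal O=\ker D^*\cong\operatorname{coker}D$. Let $\Pi$ be the $L^2$ projection onto $\mathcal K$. A bar denotes the mean over $s\in[0,t]$. Define
$$|w|_k=\|(1+\mathbb D^2)^{k/2}w\|_{L^2(\Sigma)},\qquad\|w\|_k^2=\frac1t\int_0^t|w(s)|_k^2\,ds.$$
Let $\mathcal Y$ be the space of sections of $N\oplus E$ over $[0,t]\times\Sigma$ with norm $\|\cdot\|_k$. Let $\mathcal X$ be the space of sections with $y|_{s=0}=y|_{s=t}=0$, with norm $\|w\|_{\mathcal X}=\|w\|_{k+1}+\|\partial_sw\|_k$.

Split $\mathcal X=\mathcal X_0\oplus\mathcal X_1$, where $\mathcal X_0$ consists of the $s$-independent sections of $N$ and $\mathcal X_1=\{\bar u=0\}$. Split $\mathcal Y=\mathcal Y_0\oplus\mathcal Y_1$, where $\mathcal Y_0$ consists of the $s$-independent sections of $E$, and $\mathcal Y_1$ consists of the sections whose $E$-component has mean zero. Integration in $s$ gives
$$\sup_s|w|_k\lesssim\|w\|_{\mathcal X}\ \text{ on }\mathcal X,\qquad\sup_s|w|_k\lesssim t\|\partial_sw\|_k\ \text{ on }\mathcal X_1.\tag{9}$$

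**Lemma 5.** *The operator $\partial_s-\mathbb D$ is the direct sum of $-D:\mathcal X_0\to\mathcal Y_0$ and an isomorphism $\mathcal X_1\to\mathcal Y_1$ whose inverse is bounded uniformly for $t\le1$.*

*Proof.* The splitting is respected because $\partial_sy$ has mean zero. Expand in singular vectors of $D$. For a singular value $\lambda>0$, the equation is
$$u'-\lambda y=f_1,\qquad y'-\lambda u=f_2,\qquad y(0)=y(t)=0.$$
The cross term $-2\lambda(uy)'$ in $f_1^2+f_2^2$ integrates to zero, so
$$\int(f_1^2+f_2^2)=\int\big(u'^2+y'^2+\lambda^2u^2+\lambda^2y^2\big).$$
Hence this two-point problem is uniquely solvable, and its solution satisfies $\lambda\bar u=-\bar f_2$.

On $\mathcal K$ we solve $u'=f_1$ with $\bar u=0$. On $\mathcal O$ we solve $y'=f_2$ with zero boundary values, which is possible when $\bar f_2=0$. Sum over all modes with weights $(1+\lambda^2)^k$ and use (9). ∎

Take $k=10$. Near $0$, define $\mathcal G_t:\mathcal X\oplus\mathcal O\to\mathcal Y\oplus\mathcal K$ by
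$$\mathcal G_t(w,q)=\big(\partial_sw-\mathcal F(s,z,w,\nabla w)+(0,q),\ \Pi\bar u\big).$$
Let $\mathcal L$ be the same expression with $\mathbb Dw$ in place of $\mathcal F$. The map $(u,q)\mapsto(q-Du,\Pi u)$ on $\Sigma$ is invertible. So, by Lemma 5, $\mathcal L$ is uniformly invertible. Also $\|\mathcal G_t(0)\|\lesssim t$.

The coefficients of $\dot w\mapsto d\mathcal F_w\dot w-\mathbb D\dot w-b\dot y$ are smooth functions of $(s,z,w,\nabla w)$ that vanish at $(0,z,0,0)$. For $w$ small in $C^1$, the Moser estimates on $\Sigma$ give, at each $s$,
$$|d\mathcal F_w\dot w-\mathbb D\dot w-b\dot y|_k\lesssim(t+|w|_k)\,|\dot w|_{k+1}+(t+|w|_{k+1})\,|\dot w|_k.$$
Take the mean square in $s$ and use (9), which also gives $\|b\dot y\|_k\lesssim t\|\dot w\|_{\mathcal X}$. We obtain
$$\|d\mathcal G_t(w,q)-\mathcal L\|\lesssim t+\|w\|_{\mathcal X}.$$
The same estimates show that $\mathcal G_t$ is $C^1$.

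The inverse function theorem therefore applies on a ball of radius independent of $t$. For $a\in B$ it gives a unique small solution $(w_{t,a},\kappa_t(a))$ of $\mathcal G_t=(0,a)$. This solution is $C^1$ in $a$, and
$$\|w_{t,a}\|_{\mathcal X}+|\kappa_t(a)|\lesssim t+|a|,\qquad\|\partial_aw_{t,a}(\dot a)-(\dot a,0)\|_{\mathcal X}\lesssim(t+|a|)\,|\dot a|.\tag{10}$$

By (9), $w_{t,a}$ is $O(t+|a|)$ in $C^0([0,t];H^{10}(\Sigma))$. Differentiating the equation $\partial_sw=\mathcal F-(0,q)$ bounds $\partial_s^jw_{t,a}$ in $C^0([0,t];H^{10-j}(\Sigma))$ for $j\le8$. Thus
$$\|w_{t,a}\|_{C^8}\lesssim1,\qquad\sup_s\big(|w_{t,a}|_{10}+|\partial_sw_{t,a}|_9\big)\lesssim t+|a|.\tag{11}$$
The boundary problem is elliptic, since its symbol is close to that of $\partial_s-\mathbb D$ with boundary condition $y=0$. So $w_{t,a}$ is smooth.

Let $P_{t,a}$ be the graph of $w_{t,a}$. By (8), it is associative exactly when $\kappa_t(a)=0$.

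A Kuranishi map of $\Sigma$ is defined by solving $\mathcal F^E|_{s=0}=\kappa_0(a)$ for a section $(u_a,0)$ with $\Pi u_a=a$. By Lemma 4, the $s$-independent pair $((u_a,0),\kappa_0(a))$ solves $\mathcal G_t=(0,a)$ up to an error $O(t)$. Hence $\kappa_t=\kappa_0+O(t)$. ∎

## 5. Regularity and uniqueness: proof of Theorem B(2)

Let $t_i\to0$, and let $T_i$ be $t_i$-instantons of class $m[\Sigma]$ supported in shrinking neighbourhoods of $\Sigma$. It suffices to show that $T_i$ has the stated form for large $i$. We usually drop the index $i$.

Lemma 1 applies, and $\mathbf M(T)\lesssim t$ by (6). The constancy theorem gives
$$(s,z)_\#T=m\,\big[[0,t]\times\Sigma\big].\tag{12}$$

Let $v$ be the area form of $\Sigma$. Define $a\in\mathcal K$ by
$$\langle a,\phi\rangle_{L^2}=\frac1{mt}\,T\big(\langle u,\phi\rangle\,ds\wedge v\big)\qquad(\phi\in\mathcal K).$$
Then $a\to0$. Put $P=P_{t,a}$ and $q=\kappa_t(a)$. On the slab $\{0\le s\le t\}$ near $\Sigma$, set
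$$V=(U,Y)=w-w_{t,a}(s,z).$$
Then $P=\{V=0\}$, the section $Y$ vanishes on $C_0\cup C_t$, and $\sup_{\operatorname{spt}T}|V|+|q|\to0$. By (12) and the choice of $a$,
$$T\big(\langle U,\phi\rangle\,ds\wedge v\big)=0\qquad(\phi\in\mathcal K).\tag{13}$$

For an associative plane $\xi$ at a point of $\operatorname{spt}T$, put
$$e=|V|+|\nabla^\xi V|+|q|,\qquad f=|Y|+|\nabla^\xi Y|.$$
Let $\|\cdot\|$ be the norm of $L^2(\mu/t)$, with $\xi=\vec T$. If $\|e\|=0$, then $q=0$ and $\operatorname{spt}T\subset P$, so $T=mP$ by (12). We assume that $\|e\|>0$ along a subsequence and derive a contradiction.

### Step 1. The $E$-directions are negligible

We first show that the mean curvature of $P$ satisfies $|\mathbf H|\lesssim|q|$. For a vector field $X$ supported away from $\partial P$,
$$-\int_P\langle\mathbf H,X\rangle=\int_P\big(\operatorname{div}_{TP}X-(L_X\varphi)(TP)\big).$$
The integrand on the right is linear in $X$ and its tangential derivatives. Its coefficients are smooth functions of the tangent plane that vanish on associative planes. On $P$ we have $\partial_sw-\mathcal F=-(0,q)$, and $\mathcal O$ is finite-dimensional. So, by (11), these coefficients are $O(|q|)$ in $C^1(P)$. Integration by parts proves the claim.

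Since $Y|_P=0$, we have $\Delta_{TP}Y=-\nabla_{\mathbf H}Y=O(|q|)$. By (11), $\Delta_\xi Y$ is uniformly Lipschitz in the point and the plane.

The plane field $\ker\nabla V$ is uniformly Lipschitz and equals $TP$ along $P$. Its distance from the unoriented plane $\xi$ is $O(|\nabla^\xi V|)$. Comparing with the point of $P$ that has the same $(s,z)$, we get
$$|\Delta_\xi Y|\lesssim e.$$

Apply (2) to $\frac12\nabla|Y|^2$, and then to $|Y|^2\nabla Q$ using (4). This gives
$$\|\nabla^TY\|^2\lesssim\|Y\|\,\|e\|,\qquad\|Y\|^2\lesssim t\,\|Y\|\,\|\nabla^TY\|.$$
Therefore
$$\|f\|\lesssim t\,\|e\|.\tag{14}$$

### Step 2. Pointwise inequalities

Write $D=\nabla^{0,1}+A$, with $A$ a real-linear bundle map. On the total space of $N$, let $U$ also denote the tautological section. View $dz$ as a $T\Sigma$-valued 1-form, and define
$$\theta=\nabla U+AU,\qquad\Omega(X_1,X_2)=\langle J\nabla_{X_1}U,\nabla_{X_2}U\rangle.$$
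Let $J_D$ be the almost complex structure on $N$ for which $dz$ and $\theta$ are complex-linear. It is invariant under real dilations of the fibres.

A real 2-plane is a $J_D$-complex line exactly when the $T\Sigma\otimes_{\mathbb C}N$-valued form $dz\wedge\theta$ vanishes on it. A nonconstant $J_D$-holomorphic map from a closed connected Riemann surface is the same as a branched cover of $\Sigma$ together with a kernel element of the pullback of $D$.

For a 2-form $\gamma$ on $N$, put $\gamma[\xi]=(ds\wedge(z,U)^*\gamma)(\xi)$. We claim that for each $\epsilon>0$ and all large $i$,
$$v[\xi]\ge c-Ke^2,\tag{15}$$
$$\Omega[\xi]\ge c\,|\nabla^\xi U|^2-K\big(|U|^2+|q|^2+f^2\big),\tag{16}$$
$$\big|\big(dz\wedge(\theta+q)\big)[\xi]\big|\le\epsilon\,e+K_\epsilon f.\tag{17}$$
Choose a small threshold $\eta>0$. It is fixed for (15) and (16), and depends on $\epsilon$ for (17).

*Case $e\le\eta$.* Here $\xi$ is a positively oriented graph, so $v[\xi]\ge c$. Write $\nabla V|_\xi=V_s\,ds+V_z\circ dz$. Subtract the equation of $P$ from equation (8) for $\xi$. Lemma 4 and (11) give
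$$|U_s|+|U_z^{0,1}+AU+q|\lesssim f+(\eta+o(1))\,e.$$
Since $dz\wedge U_z^{1,0}=0$, this proves (17). It also proves (16), because
$$\Omega[\xi]=\big(\tfrac12|U_z|^2-|U_z^{0,1}|^2\big)\,v[\xi],$$
and the error $O((\eta+o(1))^2e^2)$ can be absorbed.

*Case $e>\eta$.* All the quantities involved are bounded. So (15) is immediate, and so are (16) and (17) wherever $f$ exceeds a fixed positive number $\eta'$.

Suppose $f\le\eta'$, with $\eta'$ small and $i$ large. Then $|\nabla^\xi U|\ge\eta/2$. By (L2) and compactness, $\xi$ is as close as we wish to a product plane $\xi_0$ at a point of $\Sigma$. There $dz$ and $\nabla u$ are the $J$-linear projections of $TC$ onto $T\Sigma$ and $N$. So, with $u$ in place of $U$,
$$(dz\wedge\theta)[\xi_0]=0,\qquad\Omega[\xi_0]=\frac{|\nabla^{\xi_0}u|^2}{2|n|}.$$
Since $U-u\to0$ in $C^1$, continuity gives (16) and (17).

### Step 3. The height controls everything

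By (14) and (17),
$$\big\|\big(dz\wedge(\theta+q)\big)[\vec T]\big\|=o(\|e\|).\tag{18}$$

Define a real-linear bundle map $\ell:T\Sigma\otimes_{\mathbb C} N\to\mathbb R$ by $\ell(dz\wedge\zeta)=\langle\zeta,q\rangle v$ for $\zeta\in\Lambda^{0,1}\Sigma\otimes N$. The Leibniz rule gives
$$\ell(dz\wedge\theta)=-d\big(\ell(dz\otimes U)\big)+\langle U,\chi\rangle v$$
for some section $\chi$ of $N$. Integrating over graphs of arbitrary sections shows that $\chi=D^*q=0$. So $\ell(dz\wedge\theta)$ is exact. By (1) and (12),
$$m\|q\|_{L^2}^2=t^{-1}\,T\big(ds\wedge\ell(dz\wedge(\theta+q))\big).$$
Since $|\ell|\lesssim|q|$, (18) gives $|q|=o(\|e\|)$.

Next, $\Omega$ differs from the exact form $\frac12d\langle JU,\nabla U\rangle$ by a curvature term $O(|U|^2)\,v$. Integrate (16) and use (1) to get
$$\|\nabla^TU\|^2\lesssim\|U\|^2+|q|^2+\|f\|^2.$$

Put $\delta=\|U\|$. We conclude that $0<\delta\to0$ and
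$$\|e\|\lesssim\delta,\qquad\|f\|+|q|+\big\|(dz\wedge\theta)[\vec T]\big\|=o(\delta).\tag{19}$$

### Step 4. Blow-up

Put $\hat U=U/\delta$ and $\Psi=(z,\hat U)$. Give $N$ the metric defined by its connection. The fibres have real dimension two, so the integrand in Lemma 3 is $O(1+|\nabla^T\hat U|^2)$. By (19), that lemma applies. Along a subsequence, the currents
$$R_i(\gamma)=t^{-1}T(ds\wedge\Psi^*\gamma)$$
converge to an integer rectifiable cycle $R$ of finite mass in $N$.

The form $dz\wedge\theta$ scales linearly under dilation. So (19) implies that it vanishes on almost every tangent plane of $R$. These planes are therefore $J_D$-complex lines.

To determine their orientation, put $\Xi=\Omega+K'(1+|U|^2)v$ with $K'$ large. Since
$$\Omega(X,J_DX)=|\theta(X)|^2-|(AU)(X)|^2,$$
the form $\Xi$ tames $J_D$. Where $\hat U$ is bounded, (15) and (16) give
$$(ds\wedge\Psi^*\Xi)(\vec T)\ge-K\delta^{-2}(|q|^2+f^2)-O(e^2).$$
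By (19), the right side tends to zero in $L^1(\mu/t)$. Hence $\Xi(\vec R)\ge0$ almost everywhere. By (R), $R$ is a $J_D$-holomorphic cycle.

The support of $R$ is compact. Indeed, suppose it contains a point with $|U|=\rho\ge1$. Dilation by $1/\rho$ preserves $J_D$ and does not increase area. Monotonicity for holomorphic curves in the compact region $\{\frac12\le|U|\le2\}$ then gives $\|R\|\{|U|\ge\rho/2\}\ge c$. Since $R$ has finite mass, $\rho$ is bounded.

### Step 5. No height is lost in the limit

By (19),
$$t^{-1}\int|\hat U|^2e^2\,d\mu\lesssim\sup_{\operatorname{spt}T}|U|^2\to0.\tag{20}$$

For $\rho\ge1$ put $G=(|\hat U|-\rho)_+^2$, and let $\pi=(s/t,z)$. The current $\pi_\#(T\llcorner G)$ is given by a function $F$ on the fixed manifold $(0,1)\times\Sigma$. By the area formula, $\|F\|_{L^1}\lesssim\|\hat U\|^2=1$, and $F$ vanishes outside a set of measure
$$\lesssim t^{-1}\mu\{|\hat U|>\rho\}\le\rho^{-2}.$$

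For a compactly supported 2-form $\gamma$ with $|\gamma|\le1$, we have $|\pi^*\gamma|\lesssim t^{-1}$. So
$$\Big|\int F\,d\gamma\Big|=|T(dG\wedge\pi^*\gamma)|\lesssim\|\hat U\|\,\|\nabla^T\hat U\|\lesssim1.$$
Thus $F$ is bounded in $BV$, and hence in $L^{3/2}$. Hölder's inequality gives
$$t^{-1}\int G\,v[\vec T]\,d\mu=\int F\lesssim\rho^{-2/3}.$$

We have $|\hat U|^2\le4G$ where $|\hat U|>2\rho$. Together with (15) and (20), this yields
$$\limsup_i\ t^{-1}\int_{|\hat U|>2\rho}|\hat U|^2\,d\mu\lesssim\rho^{-2/3}.$$
Consequently $R_i(\chi v)\to R(\chi v)$ for every smooth function $\chi$ on $N$ of at most quadratic growth. From (12), (13), (15) and (20) we obtain
$$R(v)=m\int_\Sigma v,\qquad R(\langle U,\phi\rangle v)=0\ \ (\phi\in\mathcal K),\qquad R(|U|^2v)\ge c.\tag{21}$$

The components of $R$ are closed curves of positive degree over $\Sigma$. By the first equation in (21), their degrees, counted with multiplicity, sum to $m$.

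If $\Sigma$ is $m$-rigid, every component is the zero section. If $m=1$, then $R$ is the graph of an element of $\mathcal K$, and this element vanishes by the second equation in (21). Both cases contradict the inequality in (21). ∎

## 6. The count: proof of Theorem C

### The bijection

Let $(J,\mathbf x)$ be regular. Let $\Sigma$ be a component, of multiplicity $m$, of a cycle in $\mathcal H$.

If $m>1$, then $\Sigma$ is $m$-rigid. Indeed, a nonzero kernel element on a branched cover of degree at most $m$ has as its image a simple $J_D$-curve in $N$ other than the zero section. This curve has degree at most $m$, square zero and Chern number zero. By adjunction its normalization has genus at most one, so it covers the torus $\Sigma$ without branching. This contradicts regularity.

Since $D$ is surjective, every $P_{t,a}$ is associative. It contains $\mathbf x\cap\Sigma$ exactly when $u_{t,a}(0,p)=0$ for all $p\in\mathbf x\cap\Sigma$. By (9) and (10), the map $a\mapsto(u_{t,a}(0,p))_p$ is $O(t)$ at $0$, and its derivative is within $O(t+|a|)$ of the isomorphism $\mathrm{ev}|_{\mathcal K}$. For $B$ small it therefore has exactly one zero, and that zero is $O(t)$. Let $P_t(\Sigma)$ be the corresponding associative.

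Since $\mathcal H$ is finite, this defines an injection $\mathcal H\to\mathcal M_t$ for small $t$. Suppose there are $T_i\in\mathcal M_{t_i}$ outside its image, with $t_i\to0$. By Theorem A, a subsequence converges to a cycle $\sum m_j\Sigma_j$ of class $\alpha$. By Hausdorff convergence this cycle contains $\mathbf x$, so it belongs to $\mathcal H$.

For large $i$, $T_i$ splits into instantons supported near the disjoint curves $\Sigma_j$. By (12) and Theorem A(1), these have classes $m_j[\Sigma_j]$. Theorem B and the point constraints give $T_i=\sum m_jP_{t_i}(\Sigma_j)$, a contradiction. This proves part 1.

### Weights

Recall Taubes's weights [T1]; see also [IP]. The sign $\operatorname{sgn}\Sigma\in\{\pm1\}$ is the parity, or mod 2 spectral flow, of a path of zeroth-order perturbations from $(D,\mathrm{ev})$ to an invertible complex-linear operator. A component of multiplicity one has weight $\operatorname{sgn}\Sigma$.

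For a torus of multiplicity $m>1$, twist $D$ by each of the three nontrivial flat real line bundles with holonomy $\pm1$. Let $j$ be the number of twists with negative sign. The weight is the coefficient of $\zeta^m$ in $\Gamma_j^{\operatorname{sgn}\Sigma}$, where
$$\Gamma_0=\frac1{1-\zeta},\quad\Gamma_1=1+\zeta,\quad\Gamma_2=\frac{1+\zeta}{1+\zeta^2},\quad\Gamma_3=\frac{(1+\zeta)(1-\zeta^2)}{1+\zeta^2}.$$
The weight of a cycle is the product of the weights of its components.

We now make the corresponding definition for $P=P_t(\Sigma)$. Its deformation operator $\mathcal D_P$ acts on sections of the normal bundle $\nu_P$ whose boundary values are tangent to $C_0\cup C_t$. Its symbol is Clifford multiplication by the cross product [GW].

Let $\nu'\subset\nu_P$ consist of the vectors orthogonal to the $y$-fibres. This is a plane bundle close to $N$, and hence oriented. On $\partial P$ it is exactly the boundary condition.

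The endomorphisms of a fibre of $\nu_P$ that commute with Clifford multiplication form a quaternion algebra. Exactly one of them, $I$, restricts to the positive quarter turn on $\nu'$, and $I^2=-1$. The symbol of $\mathcal D_P$, the boundary condition, and evaluation at $\mathbf x\cap P$ with values in $\nu'$ are all $I$-linear.

Define $\operatorname{sgn}P$, the twisted signs and $\operatorname{wt}(T)$ by the rules above, using $(\mathcal D_P,\mathrm{ev})$ and $I$. The choice of path does not matter, because complex-linear paths have even parity.

**Lemma 6.** *For small $t$, the operator $(\mathcal D_P,\mathrm{ev})$ is invertible and $\operatorname{sgn}P=\operatorname{sgn}\Sigma$. For a multiple torus, the same holds for the twisted operators.*

*Proof.* Identify $N\oplus E$ with $\nu_P$ by orthogonal projection. Then $\mathcal D_P$ is $L=\partial_s-d\mathcal F_{w_{t,a}}$ followed by the symbol of $\mathcal D_P$ at $ds$, which is an $I$-linear isomorphism. So we may work with $L$.

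Let $I_0$ be the complex structure of $N\oplus(\Lambda^{0,1}\Sigma\otimes N)$. It commutes with the symbol of $\mathbb D$, and so agrees with the above construction for the product plane $\nu\wedge T\Sigma$. By (11) and $|a|\lesssim t$, the endomorphism $I$ is bounded in $C^4$, and $I-I_0$ and its $z$-derivatives through order four are $O(t)$.

Put $G=\frac12(1-II_0)$. Then $GI_0=IG$ and $G=1+O(t)$. Also $G$ preserves $N$ at $s=0$ and $s=t$. So the $N\to E$ block of $\partial_sG$ has mean zero in $s$, and hence is $O(t)$ along with two $z$-derivatives. By Lemma 4,
$$G^{-1}LG=\partial_s-\mathbb D+\mathcal E,$$
where $\mathcal E$ is the sum of two terms. One is a first-order operator in $z$ with $O(t)$ coefficients. The other is a bounded zeroth-order operator with no $N\to E$ block. The symbol of $\mathcal E$ is $I_0$-linear, so $\mathcal E$ differs from its $I_0$-linear part $\mathcal E^{\mathbb C}$ by an operator of order zero.

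Choose a path $D_\tau$, $0\le\tau\le1$, that defines $\operatorname{sgn}\Sigma$. Consider the path
$$\big(\partial_s-\mathbb D_\tau+(1-\tau)\mathcal E+\tau\mathcal E^{\mathbb C},\ \mathrm{ev}\big),$$
which ends at a complex-linear operator. Use the spaces of §4 with $k=2$, and group the target of $\mathrm{ev}$ with $\mathcal Y_0$. By Lemma 5 and (9), this path has the block form
$$\begin{pmatrix}(-D_\tau,\mathrm{ev})&0\\ O(1)&(\partial_s-\mathbb D_\tau)|_{\mathcal X_1}\end{pmatrix}+O(t).$$
The lower right block is uniformly invertible. Eliminating it leaves $(-D_\tau,\mathrm{ev})+O(t)$. So for small $t$ the path has invertible ends and the same parity as $(D_\tau,\mathrm{ev})$.

Twisting by a flat real line bundle changes nothing in this argument. ∎

Thus the bijection $\mathcal H\to\mathcal M_t$ preserves weights.

### Identification with the Seiberg–Witten invariant

Assume $(*)$. We use Taubes's theorem [T1, T2] in the following form. For a residual set of pairs $(J,\mathbf x)$ with $J$ compatible with $\omega$, the cycles in $\mathcal H$ with disjoint embedded components, multiple only along square-zero tori, are finite in number. They satisfy the nondegeneracy conditions of §1, and their weighted count is $SW(\alpha)$.

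We recall why $\mathcal H$ contains no other cycles for a generic pair. An irreducible curve $\Sigma_j$ through $k_j$ points of $\mathbf x$ then has $k_j\le d([\Sigma_j])$, with equality only if it is embedded. Also $\Sigma_j^2\ge0$ unless $\Sigma_j$ is an embedded sphere of square $-1$.

For $\sum m_j\Sigma_j\in\mathcal H$, positivity of intersections and $(*)$ give $\alpha\cdot\Sigma_j\ge\Sigma_j^2$. Therefore
$$d(\alpha)=\tfrac12\sum m_j(\alpha+c_1)\cdot\Sigma_j\ge\sum m_j\,d([\Sigma_j])\ge\sum k_j\ge d(\alpha).$$
Equality forces each $\Sigma_j$ to be embedded, with
$$(m_j-1)\,d([\Sigma_j])=0,\qquad(m_j-1)\Sigma_j^2+\sum_{l\ne j}m_l\,\Sigma_l\cdot\Sigma_j=0.$$
The second identity shows that a component of nonnegative square meets no other component. It also excludes two intersecting $(-1)$-spheres, since each would have larger multiplicity than the other. The two identities then show that multiple components are square-zero tori. So generic pairs are regular.

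Taubes's formula extends to every regular pair. Approximate such a pair by generic ones. Their cycles subconverge to cycles $\sum m_j\Sigma_j$ of the regular pair. By adjunction and Gromov compactness, each component converges smoothly either to some $\Sigma_j$, or to an unbranched cover of a torus $\Sigma_j$ of degree at most $m_j$. These limits are nondegenerate. The implicit function theorem therefore identifies the two sets of cycles and preserves their signs.

Together with Lemma 6, this proves part 2.

### Achieving regularity

Since generic pairs are regular, it suffices to realize every $\omega$-compatible $J'$ close to $J$ by a small perturbation of $\varphi$.

By (L2), $\eta\mapsto\iota_\eta\varphi|_C$ identifies $E$ with the bundle $\Lambda_J$ of $J$-anti-invariant real 2-forms. Let $\gamma(\eta)$ be the $J'$-invariant part of $\iota_\eta\varphi|_C$. With a fixed cutoff $\chi$ equal to $1$ near $C$, put
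$$\varphi'=\varphi-d\big(\chi\,x^*\gamma(y)\big).$$
As $J'\to J$, we have $\varphi'\to\varphi$ in $C^\infty$. So $\varphi'$ is a closed $G_2$-structure when $J'$ is close to $J$.

The forms $\varphi'$ and $\varphi$ have the same pullback to $\{y=0\}$. Hence the $C_s$ stay coassociative for small $s$, and $\omega$ is unchanged.

The forms $\iota_\eta\varphi'|_C$, for $\eta\in TM|_C$, span $\mathbb R\omega\oplus\Lambda_{J'}$. By (L2), this is the bundle of self-dual forms for the new metric on $C$. The almost complex structure determined by that metric and $\omega$ is therefore $J'$. This proves part 3. ∎
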